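\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[round,authoryear]{natbib}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\bM}{\mathbf M}

\begin{document}

\title{Root-$n$ Gaussian and Bootstrap Approximation\\ for the $k$-th Largest Coordinate at Every Rank}
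\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a normalized sum of $n$ independent random vectors in $\R^d$ with sub-exponential entries. Existing Gaussian and bootstrap approximations for its $k$th largest coordinate either keep $k$ fixed or lose a power of $k$. We show that, on the quantile scale, the rank costs nothing. If the smallest eigenvalue of the covariance matrix is bounded below, then the true, Gaussian and bootstrap quantiles agree to within $O\{\log^8(dn)/\sqrt n\}$, uniformly over $1\le k\le d$. No other condition is placed on the dependence between coordinates, and both the data and the multipliers may be discrete. It follows that the Kolmogorov and coverage errors are at most $\{\min(k,d+1-k)/n\}^{1/2}$ up to logarithmic factors, and we show that this Gaussian approximation rate is optimal at every rank. For an arbitrary, possibly singular, covariance matrix we also couple all $d$ ordered coordinates simultaneously with their Gaussian counterparts, with error $O[\{\log^{11}(dn)/n\}^{1/6}]$.
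\end{abstract}

\section{Introduction}

The largest coordinate of a sum of independent random vectors can be calibrated by a Gaussian vector, or by the bootstrap, even when the dimension $d$ far exceeds the sample size $n$. This was discovered by \citet{CCK2013,CCK2017}, and the error bounds were later reduced by \citet{DengZhang2020} and \citet{CCKK2022}. The rate $n^{-1/2}$, up to logarithmic factors, was first reached for nondegenerate covariance matrices \citep{FangKoike2021,Lopes2022,CCKoike2023}; see \citet{AL2026} for the sharp form. Following a cubic-root bound of \citet{GZ2026}, \citet{LM2026} and \citet{CCKK2026} have now obtained the same rate for general covariance matrices. Higher-order bootstrap accuracy for maxima was established by \citet{Koike2026} under a Stein-kernel condition.

Much less is known about the $k$th largest coordinate. This statistic governs simultaneous inference in which $k-1$ errors are tolerated, and for large $k$ it describes the empirical distribution of a collection of test statistics. Gaussian anti-concentration was studied by \citet{Kozbur2021}. \citet{Ding2026} obtained Kolmogorov bounds of order
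\[
k^2\Bigl\{\frac{\log^5(dn)}{n}\Bigr\}^{1/4}
\]
for a fixed moment envelope, which are informative only for $k$ below $n^{1/8}$. \citet{SongFeng2026} extended Koike's second-order theory to the $k$th largest coordinate, assuming that $k$ is fixed, that the covariance matrix is nondegenerate, and that the observations have Stein kernels. It has remained unclear for which ranks the Gaussian and bootstrap approximations are valid, and how their accuracy depends on the rank.

We answer both questions, up to logarithmic factors, for every nondegenerate covariance matrix. The true, Gaussian and bootstrap quantiles of the $k$th largest coordinate differ by at most $n^{-1/2}$ times a power of $\log(dn)$, with a constant that does not depend on $k$. The median of the coordinates is thus approximated as accurately as their maximum, even when $d$ is much larger than $n$. The rank enters the Kolmogorov distance only through the height of the Gaussian density. This gives the rate $\{\min(k,d+1-k)/n\}^{1/2}$, and a matching lower bound holds for all $n$, $d$ and $k$.

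Derivatives of a smoothed indicator of $\{\bm x:x_{[k]}\le t\}$ grow with $k$, and this set is not convex. We therefore differentiate quantiles instead of probabilities. The proof has three parts.
\begin{enumerate}[label=(\roman*)]
\item After independent noise is added to the coordinates, each quantile of the $k$th largest one is a smooth function of the input, with derivative bounds free of $k$ and $d$. The reason is the negative correlation of Bernoulli variables conditioned on their sum.
\item An interpolation that randomly shortens or deletes summands expresses the approximation error through second derivatives alone, paired with a random matrix. This matrix satisfies a restricted isometry inequality of the type proved by \citet{RV2008}.
\item A Lyapunov equation turns that inequality into a Gaussian integration by parts. As a result, the interpolation moves every quantile at a speed of order $n^{-1/2}$.
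\end{enumerate}
Interpolation by random deletion was used by \citet{GZ2026} and \citet{AL2026}; the shortening is what removes the third derivatives here. \citet{LM2026} measure covariance errors relative to the variances of pairwise contrasts, while our argument needs a variance-sensitive bound on the entire $\ell_1$ ball.

The first two parts also yield a result without any covariance condition. The whole ordered vector can be coupled with the ordered Gaussian vector in the maximum norm, at a slower polynomial rate that is still polylogarithmic in $d$.

Section~\ref{sec:main} states the results, with singular covariance matrices treated in Section~\ref{sec:singular}. Section~\ref{sec:con} lists what remains open. Appendices~\ref{app:A} and~\ref{app:B} contain the proofs.

\medskip
\noindent\textbf{Notation.}
For $\bm x\in\R^d$, $x_{[1]}\ge\dots\ge x_{[d]}$ are its ordered coordinates and $|\bm x|$ is the vector of absolute values. The usual vector norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. For a matrix, $\|\cdot\|_1$ and $\|\cdot\|_{\max}$ are the sum and the maximum of the absolute entries, and $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Euclidean and Frobenius inner products are written $\langle\cdot,\cdot\rangle$, and $|\bm u|_{\bS}:=(\bm u^\top\bS\bm u)^{1/2}$. The standard normal density and distribution function are $\phi$ and $\Phi$. The $p$-quantile of $Y$ is $\inf\{t:\Prob(Y\le t)\ge p\}$, and $\|Y\|_{\psi_1}:=\inf\{s>0:\E e^{|Y|/s}\le2\}$. We write $\Prob^*$ for probability given the data, and set
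\[
L_n:=\log(end),\qquad k_*:=\min(k,d+1-k).
\]

\section{Main Results}\label{sec:main}

\subsection{Approximation of quantiles}

For random vectors $\bm X_1,\dots,\bm X_n$ in $\R^d$ with average $\bar{\bm X}$, put
\[
\bm S_n:=\frac1{\sqrt n}\sum_{i=1}^n\bm X_i,\qquad \bS:=\Var(\bm S_n),\qquad \bm Z\sim N(\bm0,\bS),
\]
and let $\bm S_n^*$ be a bootstrap version of $\bm S_n$. The $k$th largest coordinates of $\bm S_n$, $\bm Z$ and $\bm S_n^*$ are denoted by $T_{n,[k]}$, $T_{\bm Z,[k]}$ and $T^*_{n,[k]}$. Their $p$-quantiles are $c_{p,k}$, $c^G_{p,k}$ and $\hat c_{p,k}$, the last being computed under $\Prob^*$. Let $G_k$ be the distribution function of $T_{\bm Z,[k]}$.

\begin{assumption}\label{ass:data}
The $\bm X_i$ are independent with mean zero, and $\|X_{ij}\|_{\psi_1}\le b$ for all $i$ and $j$.
\end{assumption}

\begin{assumption}\label{ass:cov}
$\bS\succeq\sigma_*^2\mathbf I_d$ for some $\sigma_*>0$.
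\end{assumption}

\begin{remark}
These are the tail and eigenvalue conditions of \citet{SongFeng2026}, without their Stein kernels. Lattice observations are allowed. The largest eigenvalue of $\bS$, the number of its large eigenvalues, and the higher-order dependence within each $\bm X_i$ are unrestricted. Assumption~\ref{ass:data} implies $\Sigma_{jj}\le2b^2$.
\end{remark}

\begin{assumption}\label{ass:boot}
One of the following schemes is used.
\begin{enumerate}[label=(\roman*)]
\item \emph{Wild bootstrap:} $\bm S_n^*=n^{-1/2}\sum_iw_i(\bm X_i-\bar{\bm X})$, where the $w_i$ are i.i.d., independent of the data, and satisfy $\E w_1=0$, $\E w_1^2=1$ and $\|w_1\|_{\psi_1}\le b_w$.
\item \emph{Empirical bootstrap:} $\bm S_n^*=n^{-1/2}\sum_i(\bm X_i^*-\bar{\bm X})$, where $\bm X_1^*,\dots,\bm X_n^*$ are drawn from the data with replacement. In this case set $b_w=1$.
\end{enumerate}
\end{assumption}

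Gaussian, Rademacher, Mammen and beta multipliers all satisfy (i). Below, $c$ and $C$ are positive constants that depend only on $b_w$, and
\[
r_n:=\frac{b^2}{\sigma_*}\frac{L_n^8}{\sqrt n}.
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:data}--\ref{ass:boot} hold, and let $L_n^8\le cn$ with $c$ sufficiently small. Then
\[
\max_{1\le k\le d}\ \sup_{1/n\le p\le1-1/n}|c_{p,k}-c^G_{p,k}|\le Cr_n .
\]
On an event $\mathcal E_n$ of probability at least $1-1/n$,
\[
\max_{1\le k\le d}\ \sup_{1/n\le p\le1-1/n}|\hat c_{p,k}-c^G_{p,k}|\le Cr_n .
\]
For every $\bm a\in\R^d$, both bounds also hold for the statistics $\bm x\mapsto(\bm x-\bm a)_{[k]}$ and $\bm x\mapsto|\bm x-\bm a|_{[k]}$, with the same constant and the same event.
\end{theorem}

In particular, for each $k$, the quantile coupling gives $|T_{n,[k]}-T_{\bm Z,[k]}|\le Cr_n$ with probability at least $1-2/n$. The shift $\bm a$ accommodates coordinate-specific thresholds and nonzero means. Since $|\hat c_{1-\alpha,k}-c_{1-\alpha,k}|\le Cr_n$ on $\mathcal E_n$, the next statement is immediate.

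\begin{corollary}[Calibration at every rank]\label{cor:margin}
In the setting of Theorem~\ref{thm:main}, for all $1\le k\le d$ and $1/n\le\alpha\le1-1/n$,
\[
\Prob\bigl(T_{n,[k]}>\hat c_{1-\alpha,k}+Cr_n\bigr)\le\alpha+\frac1n,
\qquad
\Prob\bigl(T_{n,[k]}\ge\hat c_{1-\alpha,k}-Cr_n\bigr)\ge\alpha-\frac1n .
\]
\end{corollary}

Thus a single additive margin of order $r_n$ makes the bootstrap control the probability of $k$ or more false rejections. This holds for every $k$, including ranks far beyond the sample size.

\subsection{Distribution functions and coverage probability}

Without a margin, the error depends on how concentrated $T_{\bm Z,[k]}$ is. Define
\[
\Delta_{n,k}:=\frac{b^2}{\sigma_*^2}\,L_n^{17/2}\sqrt{\frac{k_*}{n}} .
\]

\begin{corollary}[Kolmogorov and coverage errors]\label{cor:kolm}
In the setting of Theorem~\ref{thm:main}, for all $1\le k\le d$,
\begin{align*}
\sup_t|\Prob(T_{n,[k]}\le t)-G_k(t)|&\le C\Delta_{n,k},\\
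\sup_t|\Prob^*(T^*_{n,[k]}\le t)-G_k(t)|&\le C\Delta_{n,k}\quad\text{on }\mathcal E_n,\\
\sup_{1/n\le\alpha\le1-1/n}|\Prob(T_{n,[k]}\ge\hat c_{1-\alpha,k})-\alpha|&\le C\Delta_{n,k}.
\end{align*}
If, in addition, $\bS\succeq\bm v\bm v^\top$ for a vector with $v_*:=\min_jv_j>0$, then $\Delta_{n,k}$ may be replaced by $r_n/v_*$.
\end{corollary}

For fixed $b$ and $\sigma_*$, the unmodified bootstrap is therefore asymptotically exact whenever $k_*L_n^{17}=o(n)$. With a common factor whose loadings are bounded away from zero and positive, as under a fixed positive equicorrelation, the error is of order $n^{-1/2}$ up to logarithms at every rank. In general the factor $\sqrt{k_*}$ cannot be avoided.

\begin{proposition}[Optimality]\label{prop:lower}
Let all $X_{ij}$ be independent and uniform on $\{-1,1\}$. There is an absolute constant $c_0>0$ such that, for all $n$, $d$ and $1\le k\le d$,
\[
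\sup_t|\Prob(T_{n,[k]}\le t)-G_k(t)|\ge c_0\min\Bigl\{1,\sqrt{k_*/n}\Bigr\}.
\]
\end{proposition}

Corollary~\ref{cor:kolm} and Proposition~\ref{prop:lower} determine the worst-case Gaussian approximation error, jointly in $n$, $d$ and $k$, up to a power of $L_n$. Uniform approximation in Kolmogorov distance breaks down at $k_*\asymp n$, whereas Theorem~\ref{thm:main} continues to hold.

\subsection{A singular-covariance alternative}\label{sec:singular}

We now drop Assumption~\ref{ass:cov} and consider all ranks jointly.

\begin{theorem}[Coupling of the ordered vector]\label{thm:joint}
Let Assumptions~\ref{ass:data} and~\ref{ass:boot} hold, and let $L_n^8\le cn$ with $c$ sufficiently small. There is a coupling of $\bm S_n$ and $\bm Z$ under which
\[
\Prob\Bigl\{\max_{1\le k\le d}|T_{n,[k]}-T_{\bm Z,[k]}|>Cb\,\bigl(L_n^{11}/n\bigr)^{1/6}\Bigr\}\le\frac1n .
\]
On an event of probability at least $1-1/n$, the conditional law of $\bm S_n^*$ admits such a coupling with $\bm Z$ as well.
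\end{theorem}

One coupling therefore serves all permutation-invariant statistics that are Lipschitz in the maximum norm. Examples are spacings, trimmed means, averages of the top $k$ coordinates, and the boundary-crossing statistics $\max_k(x_{[k]}-t_k)$. We do not claim that the exponent $1/6$ is optimal.

\begin{remark}
The ordering is essential. Let $\bm X_i$ be uniform on the rows of a $d\times d$ Hadamard matrix and their negatives. Then $\bS=\mathbf I_d$ and $\bm S_n$ takes at most $(2d)^n$ values. Every coupling therefore satisfies $\Prob(\|\bm S_n-\bm Z\|_\infty\le1)\le(2d)^n(0.7)^d$, which tends to zero when $n\log d=o(d)$.
\end{remark}

\section{Conclusion}\label{sec:con}

For nondegenerate covariance matrices, the Gaussian and bootstrap quantiles of an ordered coordinate are accurate to order $n^{-1/2}$, up to logarithmic factors, whatever the rank. This yields the optimal Kolmogorov rate and identifies the range of ranks in which the Gaussian approximation is valid without a margin.

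The logarithmic powers have not been optimized, and for $k=1$ they exceed those in the work on maxima cited above. For fixed $k$ and data with Stein kernels, the coverage expansions of \citet{SongFeng2026} are finer than our bounds. We do not know whether Theorem~\ref{thm:main} holds without Assumption~\ref{ass:cov}, or what the best exponent in Theorem~\ref{thm:joint} is.

\clearpage
\appendix
\numberwithin{equation}{section}
\section*{Appendices}

Appendix~\ref{app:A} develops the matrix inequality, the interpolation, the smoothing of order statistics and the integration by parts, and then combines them. Appendix~\ref{app:B} proves Theorem~\ref{thm:joint}.

\section{Proofs of the main results}\label{app:A}

Write $L=L_n$. Except in the proof of Proposition~\ref{prop:lower}, we assume $L^8\le cn$. In particular $n$ is large, and $2nd\le e^L$. All statements are equivariant under rescaling, so we take $b=1/2$. Then $\Sigma_{jj}\le1$, $\sigma_*\le1$ and $|\bm u|_{\bS}\le\|\bm u\|_1$. Assumption~\ref{ass:cov} is not used before Section~\ref{sec:array}.

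Real random variables $U$ and $V$ are called \emph{$(\eta,\varepsilon)$-close} if, for all $t$,
\[
\Prob(U>t+\eta)\le\Prob(V>t)+\varepsilon,\qquad\Prob(V>t+\eta)\le\Prob(U>t)+\varepsilon .
\]
This holds if some coupling has $\Prob(|U-V|>\eta)\le\varepsilon$. Both parameters add along a chain of comparisons.

A symmetric matrix $\bM$ is called \emph{$\kappa$-small} if
\begin{equation}\label{eq:small}
|\bm u^\top\bM\bm u|\le\kappa\|\bm u\|_1|\bm u|_{\bS}+\kappa^2\|\bm u\|_1^2\qquad\text{for all }\bm u\in\R^d .
\end{equation}
The parameter $\kappa$ adds under sums of matrices. If $\|\bM\|_{\max}\le\kappa^2$, then $\bM$ is $\kappa$-small. Conversely, by polarization, a $\kappa$-small matrix has $\|\bM\|_{\max}\le2(\kappa+\kappa^2)$. If $\mathbf\Gamma\succeq0$ and $\mathbf\Gamma-\bS$ is $\kappa$-small, then
\begin{equation}\label{eq:normcomp}
|\bm u|_{\mathbf\Gamma}\le|\bm u|_{\bS}+\kappa\|\bm u\|_1 .
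\end{equation}

\subsection{A restricted isometry inequality and truncation}

The following is the argument of \citet{RV2008}, in the form that we need.

\begin{lemma}\label{lem:rip}
Let $\bm y_1,\dots,\bm y_n$ be independent with $\|\bm y_i\|_\infty\le\beta$. Put $Q(\bm u)=\sum_i\langle\bm y_i,\bm u\rangle^2$ and $\bar Q=\E Q$. With probability at least $1-e^{-10L}$, for all $\bm u\in\R^d$,
\[
|Q(\bm u)-\bar Q(\bm u)|\le C\bigl\{\beta L^2\|\bm u\|_1\bar Q(\bm u)^{1/2}+\beta^2L^4\|\bm u\|_1^2\bigr\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rip}]
By homogeneity, take $\beta=1$ and $\|\bm u\|_1\le1$. For $\varrho\ge1$, let
\[
\mathcal K=\{\bm u:\|\bm u\|_1\le1,\ \bar Q(\bm u)\le\varrho^2\},\qquad
\Xi=\sup_{\mathcal K}|Q-\bar Q|,\qquad R^2=\sup_{\mathcal K}Q\le\Xi+\varrho^2 .
\]
Condition on the $\bm y_i$, and write $\|\bm u\|_y=\max_i|\langle\bm y_i,\bm u\rangle|$. With independent random signs $\varsigma_i$, the process $\sum_i\varsigma_i\langle\bm y_i,\bm u\rangle^2$ on $\mathcal K$ has sub-Gaussian increments for the metric $2R\|\cdot\|_y$.

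Every $\bm u$ in the $\ell_1$ ball is the mean of a random element of $\{\bm0,\pm\bm e_1,\dots,\pm\bm e_d\}$. Let $0<r\le2$. By Hoeffding's inequality and a union bound over $i$, the average of $\lceil CL/r^2\rceil$ independent copies lies within $\|\cdot\|_y$-distance $r$ of $\bm u$ with positive probability. Hence the logarithm of the $r$-covering number of $\mathcal K$ is at most $CL^2/r^2$.

Replacing $\mathcal K$ by a maximal $n^{-1}$-separated subset containing $\bm0$ changes the supremum of the process by at most $2$. Let $q=12L$. Dudley's inequality \citep[Theorem~8.1.6]{Vershynin2018} bounds the conditional $L^q$ norm of the absolute supremum by
\[
CR\Bigl(L+\int_{1/n}^2\frac Lr\,dr+\sqrt q\Bigr)+2\le CRL^2+2 .
\]
Symmetrization gives $\|\Xi\|_{L^q}\le CL^2(\|\Xi\|_{L^q}+\varrho^2)^{1/2}+4$, and hence $\|\Xi\|_{L^q}\le C(L^2\varrho+L^4)$. By Markov's inequality, $\Xi\le C(L^2\varrho+L^4)$ except with probability $e^{-12L}$. Since $\bar Q\le n$ on the $\ell_1$ ball, a union bound over $\varrho=2^m$, $0\le m\le\log_2n$, completes the proof.
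\end{proof}

Fix $\delta:=C_0L^4/\sqrt n$, where $C_0\ge1$ is a sufficiently large constant, and take $c$ so small that $\delta\le1/4$. We call $\bm\xi_1,\dots,\bm\xi_n$ an \emph{admissible array} if these vectors are independent and centered, $\|\bm\xi_i\|_\infty\le\delta/L^2$, and $\mathbf\Gamma-\bS$ is $\delta$-small, where $\mathbf\Gamma:=\Var(\sum_i\bm\xi_i)$. The matrix $\mathbf\Gamma$ may be singular.

\begin{lemma}[Reduction to admissible arrays]\label{lem:reduce}
Under Assumption~\ref{ass:data}, there is an admissible array such that $\|\bm S_n-\sum_i\bm\xi_i\|_\infty\le\delta$ except with probability $e^{-10L}$. Under Assumptions~\ref{ass:data} and~\ref{ass:boot}, there is an event $\mathcal E_n$ of probability at least $1-1/n$ on which the same holds for $\bm S_n^*$ under $\Prob^*$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $\tilde{\bm X}_i=\bm X_i\ind\{\|\bm X_i\|_\infty\le10L\}$. The probability that $\tilde{\bm X}_i\ne\bm X_i$ for some $i$ is at most $2nde^{-20L}\le e^{-19L}$. By Cauchy--Schwarz, truncation changes each first and second moment by at most $Ce^{-9L}$. Thus $\bm\xi_i=(\tilde{\bm X}_i-\E\tilde{\bm X}_i)/\sqrt n$ has the required properties.

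Let $\mathcal E_n$ be the event on which $\tilde{\bm X}_i=\bm X_i$ for all $i$, $\|\bar{\bm X}\|_\infty\le C\sqrt{L/n}$, and $n^{-1}\sum_i\tilde{\bm X}_i\tilde{\bm X}_i^\top-\bS$ is $CL^3/\sqrt n$-small. Bernstein's inequality, Lemma~\ref{lem:rip} and \eqref{eq:normcomp} give $\Prob(\mathcal E_n^c)\le3e^{-10L}\le1/n$. On $\mathcal E_n$, the centered sample covariance $\hat\bS$ differs from $\bS$ by a $CL^3/\sqrt n$-small matrix.

For the empirical bootstrap, take $\bm\xi_i=(\bm X_i^*-\bar{\bm X})/\sqrt n$, so that $\mathbf\Gamma=\hat\bS$. For the wild bootstrap, let $\tilde w_i=w_i\ind\{|w_i|\le20b_wL\}$ and take
\[
\bm\xi_i=(\tilde w_i-\E\tilde w_i)(\bm X_i-\bar{\bm X})/\sqrt n .
\]
Then $\|\bm\xi_i\|_\infty\le CL^2/\sqrt n$ and $\mathbf\Gamma=\Var(\tilde w_1)\hat\bS$, with $|\Var(\tilde w_1)-1|\le Ce^{-9L}$. Also $\sum_i\bm\xi_i=\bm S_n^*$ unless some multiplier is truncated, which has probability at most $e^{-19L}$.
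\end{proof}

\subsection{An interpolation involving only second derivatives}

Fix an admissible array. For $0<s<1$, let $\theta_1,\dots,\theta_n$ be i.i.d.\ and independent of the array, with
\[
\theta_i=\begin{cases}1&\text{with probability }(1-s)^2,\\ \text{uniform on }(0,1)&\text{with probability }2s(1-s),\\0&\text{with probability }s^2.\end{cases}
\]
Put $m(s)=s(4-s)/3$. This function is increasing and satisfies $s\le m(s)\le\min(1,2s)$. For a fixed $\sigma\ge0$, and for $s$ such that $m(s)\bS\succeq\sigma^2\mathbf I_d$, define
\[
\bm W_s^\sigma=\sum_i\theta_i\bm\xi_i+\bm Z_s^\sigma,\qquad\bm Z_s^\sigma\sim N\bigl(\bm0,m(s)\bS-\sigma^2\mathbf I_d\bigr),
\]
where $\bm Z_s^\sigma$ is independent of everything else. Finally, let
\begin{gather*}
\omega_i=\frac{\ind\{0<\theta_i<1\}}{2s(1-s)}\bigl\{(1-2s)(1-\theta_i)^2-2(1-s)(1-\theta_i)\bigr\},\\
\bM_s=\sum_i\omega_i\bm\xi_i\bm\xi_i^\top+\frac{2-s}3\,\bS .
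\end{gather*}

\begin{lemma}\label{lem:interp}
\begin{enumerate}[label=(\roman*)]
\item If $f\in C^2(\R^d)$ is bounded together with its first two derivatives, then
\[
\frac d{ds}\E f(\bm W_s^\sigma)=\E\langle\nabla^2f(\bm W_s^\sigma),\bM_s\rangle .
\]
\item Let $\delta^2\le s\le1-\delta^2$. Then $\|\bM_s\|_{\max}\le Cn$. Except with probability $2e^{-10L}$, $\bM_s$ is $\delta_s$-small, where $\delta_s:=C\delta/\sqrt{s(1-s)}$ satisfies $\delta\le\delta_s\le C$.
\item There are couplings under which $\|\bm W^0_{\delta^2}-\sum_i\bm\xi_i\|_\infty$ and $\|\bm W^0_{1-\delta^2}-\bm Z\|_\infty$ are each at most $C\delta\sqrt L$, except with probability $e^{-10L}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
(i) The Gaussian part contributes $\frac12m'(s)\E\langle\nabla^2f(\bm W_s^\sigma),\bS\rangle$, and $m'(s)/2=(2-s)/3$. Let $\bm W^{(i)}=\bm W_s^\sigma-\theta_i\bm\xi_i$ and $g_i(r)=\E\{\bm\xi_i^\top\nabla^2f(\bm W^{(i)}+r\bm\xi_i)\bm\xi_i\}$. Since $\bm\xi_i$ is centered and independent of $\bm W^{(i)}$, Taylor's formula gives
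\[
\E f(\bm W^{(i)}+\theta\bm\xi_i)-\E f(\bm W^{(i)})=\int_0^1(\theta-r)_+\,g_i(r)\,dr,\qquad0\le\theta\le1 .
\]
The kernel equals $1-r$ at $\theta=1$, and its average over a uniform $\theta$ is $(1-r)^2/2$. The probabilities of these two cases have $s$-derivatives $-2(1-s)$ and $2-4s$. Differentiating the law of $\theta_i$ therefore contributes
\[
\int_0^1\bigl\{(1-2s)(1-r)^2-2(1-s)(1-r)\bigr\}g_i(r)\,dr=\E\{\omega_i\,\bm\xi_i^\top\nabla^2f(\bm W_s^\sigma)\bm\xi_i\}.
\]

(ii) We have $|\omega_i|\le3/\{2s(1-s)\}\le3/\delta^2$, which gives the first claim. Also $\E|\omega_i|\le3$ and $\E\omega_i=(s-2)/3$. Hence
\[
\bM_s=\sum_i\bigl\{\omega_i\bm\xi_i\bm\xi_i^\top-\E(\omega_i\bm\xi_i\bm\xi_i^\top)\bigr\}+\frac{2-s}3(\bS-\mathbf\Gamma).
\]
Apply Lemma~\ref{lem:rip} to $\bm y_i=(\omega_i^+)^{1/2}\bm\xi_i$ and to $\bm y_i=(\omega_i^-)^{1/2}\bm\xi_i$. In both cases $\beta L^2\le C\delta/\sqrt{s(1-s)}$ and $\bar Q(\bm u)\le3|\bm u|_{\mathbf\Gamma}^2$. Now use \eqref{eq:normcomp}.

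(iii) At $s=\delta^2$, each coordinate of $\sum_i(1-\theta_i)\bm\xi_i$ is a sum of independent centered terms bounded by $\delta/L^2$, with total variance at most $4\delta^2$. The same is true of $\sum_i\theta_i\bm\xi_i$ at $s=1-\delta^2$. Take $\bm Z_s^0=m(s)^{1/2}\bm Z$, and apply Bernstein's inequality and the Gaussian tail bound to each coordinate.
\end{proof}

For $\epsilon\ge n^{-1/2}$ and $t\in\R$, let $h_t(y)=\{1+e^{-(y-t)/\epsilon}\}^{-1}$. Then $0<h_t'\le1/\epsilon$ and $|h_t''|\le h_t'/\epsilon$. The next lemma absorbs the interpolation error by moving the threshold $t$.

\begin{lemma}[Moving threshold]\label{lem:barrier}
Let $[s_0,s_1]\subset[\delta^2,1-\delta^2]$ and $m(s_0)\bS\succeq\sigma^2\mathbf I_d$. Let $\Psi\in C^2(\R^d)$ satisfy $\|\nabla\Psi\|_1\le1$ and $\|\nabla^2\Psi\|_1\le n^2$, and let $v\ge0$ be continuous on $[s_0,s_1]$. Suppose that
\begin{equation}\label{eq:speed}
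\bigl|\E\langle\nabla^2(h_t\circ\Psi)(\bm x+\bm Z_s^\sigma),\bM\rangle\bigr|\le v(s)\,\E h_t'\{\Psi(\bm x+\bm Z_s^\sigma)\}+Ce^{-5L}
\end{equation}
for all $s\in[s_0,s_1]$, $t\in\R$, $\bm x\in\R^d$ and all deterministic $\delta_s$-small $\bM$. Then $\Psi(\bm W^\sigma_{s_0})$ and $\Psi(\bm W^\sigma_{s_1})$ are
\[
\Bigl(\int_{s_0}^{s_1}v(s)\,ds+10\epsilon L,\ Ce^{-5L}\Bigr)\text{-close}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Let $\varphi(s,t)=\E h_t\{\Psi(\bm W_s^\sigma)\}$. In Lemma~\ref{lem:interp}(i), condition on all $\theta_i$ and $\bm\xi_i$. This fixes $\bM_s$ and leaves the law of $\bm Z_s^\sigma$ unchanged. When $\bM_s$ is $\delta_s$-small, apply \eqref{eq:speed}. The complementary event contributes at most $Cn(\epsilon^{-2}+n^2/\epsilon)e^{-10L}\le Ce^{-5L}$. Hence
\[
|\partial_s\varphi|\le-v(s)\,\partial_t\varphi+Ce^{-5L}.
\]
Put $\eta=\int_{s_0}^{s_1}v$. Integration along the curves $s\mapsto t\pm\int_{s_0}^sv$ gives
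\[
\varphi(s_1,t+\eta)-Ce^{-5L}\le\varphi(s_0,t)\le\varphi(s_1,t-\eta)+Ce^{-5L}.
\]
It remains to note that $\ind\{y>t+5\epsilon L\}-e^{-5L}\le h_t(y)\le\ind\{y>t-5\epsilon L\}+e^{-5L}$.
\end{proof}

\subsection{Rank-free smoothing of an order statistic}

We call $\Psi\in C^2(\R^d)$ \emph{$\Lambda$-regular} if there are probability vectors $\bm\pi(\bm x)$, $\bm x\in\R^d$, with positive entries such that, for all $j$, $\bm x$ and $\bm y$,
\begin{equation}\label{eq:regular}
\begin{gathered}
|\partial_j\Psi(\bm x)|\le\pi_j(\bm x),\qquad\|\nabla\partial_j\Psi(\bm x)\|_1\le\Lambda\pi_j(\bm x),\\
\pi_j(\bm y)\le e^{\Lambda\|\bm y-\bm x\|_\infty}\pi_j(\bm x).
\end{gathered}
\end{equation}
In particular, $\|\nabla\Psi\|_1\le1$ and $\|\nabla^2\Psi\|_1\le\Lambda$. Regularity is preserved by translations.

\begin{lemma}\label{lem:smooth}
Let $\bm\zeta$ have i.i.d.\ coordinates with an even, positive $C^1$ density $\rho$ satisfying $|\rho'|\le\ell\rho$. Let $1\le k\le d$ and $0<u<1$.
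\begin{enumerate}[label=(\roman*)]
\item The $u$-quantile of $(\bm x+\bm\zeta)_{[k]}$ is a $26\ell$-regular function of $\bm x$. So is the $u$-quantile of $|\bm x+\bm\zeta|_{[k]}$.
\item For every $\bm x$, the density of $(\bm x+\bm\zeta)_{[k]}$ is at most $4\ell\sqrt{k_*}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $B_j$ be the indicator of $x_j+\zeta_j>t$ in the signed case, and of $|x_j+\zeta_j|>t$, with $t>0$, in the absolute case. Put
\[
N=\sum_jB_j,\qquad p_j=\E B_j,\qquad g_j=-\partial_tp_j>0,\qquad\nu_j=\frac{\partial_{x_j}p_j}{g_j},
\]
and $q_j=\Prob(B_j=1\mid N=k)$. The distribution function of the statistic is $F(\bm x,t)=\Prob(N\le k-1)$, and
\[
-\frac{\partial F}{\partial p_j}=\Prob(N-B_j=k-1)=\Prob(N=k)\frac{q_j}{p_j}>0 .
\]
Thus $\partial_tF>0$. By the implicit function theorem, the solution $t=\Psi(\bm x)$ of $F(\bm x,t)=u$ is $C^2$, and
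\begin{equation}\label{eq:grad}
\partial_j\Psi=\nu_j\pi_j,\qquad\pi_j:=\frac{g_jq_j/p_j}{\sum_lg_lq_l/p_l},
\end{equation}
where the right sides are evaluated at $t=\Psi(\bm x)$.

(i) In the signed case, set $\lambda_t=1$. Then
\[
g_j=\rho(t-x_j),\qquad\nu_j=1,\qquad 1-p_j=\int_0^\infty\rho(t-x_j-z)\,dz .
\]
In the absolute case, set $\lambda_t=t$. Then
\begin{gather*}
g_j=\rho(t-x_j)+\rho(t+x_j),\qquad\nu_j=\tanh\Bigl\{\frac12\log\frac{\rho(t-x_j)}{\rho(t+x_j)}\Bigr\},\\
\frac{1-p_j}{\lambda_t}=\int_{-1}^1\rho(tz-x_j)\,dz .
\end{gather*}
In both cases $|\nu_j|\le1$ and $p_j=\int_0^\infty g_j(x_j,t+z)\,dz$. It follows that the four functions
\[
\nu_j,\qquad\log g_j,\qquad\log p_j,\qquad\log\{(1-p_j)/\lambda_t\}
\]
have partial derivatives in $x_j$ and in $t$ bounded by $\ell$.

Let $y_j=\log\{p_j\lambda_t/(1-p_j)\}$. Given $N=k$, the set $\{j:B_j=1\}$ equals a given $k$-set $J$ with probability proportional to $\exp(\sum_{j\in J}y_j)$, because the common factor $\lambda_t$ cancels. This is the rejective sampling law of \citet{Hajek1964}. Differentiation gives
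\[
\frac{\partial q_j}{\partial y_l}=\Cov(B_j,B_l\mid N=k).
\]
For $l\ne j$, this covariance is a positive multiple of $e_{k-2}e_k-e_{k-1}^2$. Here $e_m$ is the $m$th elementary symmetric polynomial in $(e^{y_i})_{i\ne j,l}$, taken to be zero unless $0\le m\le d-2$. By Newton's inequalities the covariance is nonpositive. Since $N$ is fixed, the covariances sum to zero over all $l$. Therefore
\begin{equation}\label{eq:negcorr}
\sum_l\Bigl|\frac{\partial q_j}{\partial y_l}\Bigr|=2\Var(B_j\mid N=k)\le2q_j .
\end{equation}
Consequently, as functions of $(\bm x,t)$, the gradients of $\log q_j$, $\log(g_jq_j/p_j)$ and $\log\pi_j$ have $\ell_1$ norms at most $8\ell$, $12\ell$ and $24\ell$. That of $\nu_j$ is at most $2\ell$. By \eqref{eq:grad}, $\|\nabla\Psi\|_1\le1$, so substituting $t=\Psi(\bm x)$ does not increase these norms. This proves \eqref{eq:regular} with $\Lambda=26\ell$.

(ii) In the signed case, $g_j\le\ell\min(p_j,1-p_j)\le2\ell p_j(1-p_j)$. Hence
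\[
\partial_tF\le2\ell\sum_jp_j(1-p_j)\Prob(N-B_j=k-1)=2\ell\,\Cov(N,\ind\{N\ge k\}).
\]
We have $\Var(N)\le\E N$. If $\E N\le2k$, the covariance is at most $\sqrt{2k}$. Otherwise it equals
\[
\E[(\E N-N)\ind\{N<k\}]\le\frac{\Var(N)}{\E N-k}\le2 .
\]
The density is thus at most $4\ell\sqrt k$. Reflecting all coordinates replaces $k$ by $d+1-k$.
\end{proof}

The Gaussian density does not satisfy $|\rho'|\le\ell\rho$, but a negligible modification of it does. Let $R=5\sqrt L$. Put $\psi(z)=z^2/2$ for $|z|\le R$ and $\psi(z)=R|z|-R^2/2$ otherwise. Let $\bm\zeta_\sigma$ have i.i.d.\ coordinates with density proportional to $e^{-\psi(z/\sigma)}$. Lemma~\ref{lem:smooth} applies to $\bm\zeta_\sigma$ with $\ell=5\sqrt L/\sigma$. The function $(2\pi)^{-1/2}e^{-\psi}$ dominates $\phi$ and has integral at most $1+e^{-R^2/2}$. The total variation distance therefore satisfies
\begin{equation}\label{eq:tv}
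d_{\rm TV}\bigl\{\bm\zeta_\sigma,N(\bm0,\sigma^2\mathbf I_d)\bigr\}\le de^{-R^2/2}\le e^{-10L}.
\end{equation}

\subsection{Gaussian integration by parts}

For a $\kappa$-small matrix, the pointwise estimate
\begin{equation}\label{eq:crude}
|\langle\nabla^2(h_t\circ\Psi),\bM\rangle|\le\|\bM\|_{\max}\bigl(\|\nabla^2\Psi\|_1+\|\nabla\Psi\|_1^2/\epsilon\bigr)\,h_t'(\Psi)
\end{equation}
contains a term of order $\kappa/\epsilon$, which limits the attainable rate to $n^{-1/4}$. The next lemma replaces this term by $\kappa^2/\epsilon$.

\begin{lemma}\label{lem:ibp}
Let $\Psi$ be $\Lambda$-regular with $1\le\Lambda\le n^2$, and let $\bM$ be $\kappa$-small with $n^{-1/2}\le\kappa\le C$. Let $\bm Y\sim N(\bm x,\tau^2\bS)$, where $\tau=(6\Lambda\sqrt L)^{-1}$. Then, for all $t$ and all $\epsilon\ge n^{-1/2}$,
\[
\bigl|\E\langle\nabla^2(h_t\circ\Psi)(\bm Y),\bM\rangle\bigr|\le C\Bigl(\kappa\Lambda L^{5/2}+\frac{\kappa^2L}\epsilon\Bigr)\E h_t'\{\Psi(\bm Y)\}+Ce^{-5L}.
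\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ibp}]
Write $h'$ and $h''$ for the derivatives of $h_t$ at $\Psi(\bm Y)$. Then
\[
\langle\nabla^2(h_t\circ\Psi),\bM\rangle=h'\,\langle\nabla^2\Psi,\bM\rangle+h''\,\nabla\Psi^\top\bM\nabla\Psi .
\]
The first term is at most $C\kappa\Lambda h'$ in absolute value. We treat the second in four steps.

\emph{Step 1: a Lyapunov equation.} Put $\bm\mu=\bm\pi(\bm x)$ and
\[
\mathbf D=\operatorname{diag}(\bm\mu),\quad\mathbf A=(\mathbf D^{1/2}\bS\mathbf D^{1/2})^{1/2},\quad\mathbf B=\mathbf A+\kappa\mathbf I_d,\quad\tilde\bM=\mathbf D^{1/2}\bM\mathbf D^{1/2}.
\]
Since $\tr\mathbf A^2\le1$, the spectrum of $\mathbf B$ lies in $[\kappa,1+\kappa]$. For $\bm z\in\R^d$ we have $\|\mathbf D^{1/2}\bm z\|_1\le\|\bm z\|_2$ and $|\mathbf D^{1/2}\bm z|_{\bS}=\|\mathbf A\bm z\|_2$. Hence \eqref{eq:small} gives
\[
|\bm z^\top\tilde\bM\bm z|\le2\kappa\|\bm z\|_2\|\mathbf B\bm z\|_2 .
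\]
The symmetric matrix $\mathbf K=\int_0^\infty e^{-r\mathbf B}\tilde\bM e^{-r\mathbf B}\,dr$ solves $\mathbf B\mathbf K+\mathbf K\mathbf B=\tilde\bM$. Applying the last display to $e^{-r\mathbf B}\bm z$ yields
\[
\|\mathbf K\|_{\rm op}\le2\kappa\int_0^\infty e^{-r\kappa}\min\{1+\kappa,1/r\}\,dr\le2\kappa\{2+\log(1+1/\kappa)\}\le C\kappa L .
\]

\emph{Step 2: a bounded vector field.} Represent $\bm Y=\bm x+\tau\mathbf D^{-1/2}\mathbf A\bm G$ with $\bm G\sim N(\bm0,\mathbf I_d)$. Let $\chi$ be a $C^1$ function with $|\chi'|\le1$, $|\chi|\le2/\Lambda$, and $\chi(z)=z$ for $|z|\le1/\Lambda$. Apply it coordinatewise, and set
\begin{gather*}
\tilde{\bm Y}=\bm x+\chi(\bm Y-\bm x),\qquad\bm w=\mathbf D^{-1/2}\nabla\Psi(\bm Y),\\
\tilde{\bm w}=\mathbf D^{-1/2}\nabla\Psi(\tilde{\bm Y}),\qquad\bm V=\mathbf K\tilde{\bm w}.
\end{gather*}
Because $1/\Lambda=6\tau\sqrt L$, we have $\Prob(\tilde{\bm Y}\ne\bm Y)\le e^{-15L}$. By \eqref{eq:regular}, $\pi_j(\tilde{\bm Y})\le e^2\mu_j$. Also $\|\mathbf A\mathbf D^{-1/2}\bm u\|_2=|\bm u|_{\bS}\le\|\bm u\|_1$ for every $\bm u$. Together with the chain rule, these facts give
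\[
|\tilde w_j|\le e^2\sqrt{\mu_j},\qquad
\|\nabla_{\bm G}\tilde w_j\|_2\le\tau\mu_j^{-1/2}\|\nabla\partial_j\Psi(\tilde{\bm Y})\|_1\le e^2\sqrt{\mu_j}.
\]
Summing squares over $j$, we find that, everywhere,
\begin{equation}\label{eq:field}
\|\tilde{\bm w}\|_2\le e^2,\qquad\|\bm V\|_2+\|\nabla_{\bm G}\bm V\|_F\le C_1\kappa L .
\end{equation}

\emph{Step 3: integration by parts.} The Lyapunov equation gives
\[
\nabla\Psi^\top\bM\nabla\Psi=\bm w^\top\tilde\bM\bm w=2\langle\mathbf A\bm w,\mathbf K\bm w\rangle+2\kappa\langle\bm w,\mathbf K\bm w\rangle .
\]
Write the left side as $2\langle\mathbf A\bm w,\bm V\rangle+\mathcal R$. If $\tilde{\bm Y}=\bm Y$, then $|\mathcal R|\le C\kappa^2L$. In all cases $\|\mathbf A\bm w\|_2\le1$, so $|\mathcal R|\le\|\bM\|_{\max}+2\|\bm V\|_2\le CL$. Therefore
\[
|\E(h''\mathcal R)|\le C\kappa^2L\epsilon^{-1}\E h'+CL\epsilon^{-2}e^{-15L}.
\]
Next, $\nabla_{\bm G}h'=\tau h''\mathbf A\bm w$. Gaussian integration by parts gives
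\[
\E\{h''\langle\mathbf A\bm w,\bm V\rangle\}=\tau^{-1}\E\{h'\,\mathcal D(\bm V)\},\qquad\mathcal D(\bm V):=\langle\bm V,\bm G\rangle-\operatorname{div}_{\bm G}\bm V .
\]

\emph{Step 4: the tail of the divergence.} We use a standard change of variables; see \citet{UZ2000} for the general theory. Let $\bm U$ be a $C^1$ field with $\|\bm U\|_2\le1/2$ and $\|\nabla\bm U\|_F\le1/2$. Then $\bm z\mapsto\bm z+\bm U(\bm z)$ is a diffeomorphism of $\R^d$. Since $|\tr\mathbf J^m|\le\|\mathbf J\|_F^m$ for $m\ge2$, we have $\log\det(\mathbf I_d+\nabla\bm U)\ge\operatorname{div}\bm U-1/4$. Hence
\[
1=\E\bigl[\det(\mathbf I_d+\nabla\bm U)\,e^{-\langle\bm U,\bm G\rangle-\|\bm U\|_2^2/2}\bigr]\ge e^{-3/8}\,\E e^{-\mathcal D(\bm U)} .
\]
By \eqref{eq:field}, this applies to $\bm U=\pm\bm V/(2C_1\kappa L)$. Thus $\Theta=|\mathcal D(\bm V)|/(2C_1\kappa L)$ satisfies $\E e^\Theta\le4$, and $\E(\Theta-15L)_+\le4e^{-15L}$. It follows that
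\[
\tau^{-1}|\E\{h'\,\mathcal D(\bm V)\}|\le C\kappa\Lambda L^{3/2}\bigl(15L\,\E h'+4\epsilon^{-1}e^{-15L}\bigr).
\]
All terms containing $e^{-15L}$ are at most $Ce^{-5L}$, which proves the lemma.
\end{proof}

\subsection{Comparison for admissible arrays}\label{sec:array}

\begin{proposition}\label{prop:array}
Let Assumption~\ref{ass:cov} hold, and let $T(\bm x)$ be $(\bm x-\bm a)_{[k]}$ or $|\bm x-\bm a|_{[k]}$. For every admissible array, $T(\sum_i\bm\xi_i)$ and $T(\bm Z)$ are $(C\delta L^4/\sigma_*,\,Ce^{-4L})$-close.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:array}]
The function $T$ is $1$-Lipschitz in the maximum norm. By Bernstein's inequality, $\|\sum_i\bm\xi_i\|_\infty+\|\bm Z\|_\infty\le C\sqrt L$ except with probability $e^{-10L}$. This settles the case $\sigma_*<\delta$, so assume $\sigma_*\ge\delta$.

Split $[\delta^2,1-\delta^2]$ into at most $CL$ intervals $[s_0,s_1]$ with $s_1\le2s_0$. Fix one of them and put $\sigma^2=s_0\sigma_*^2/2$. For $s\in[s_0,s_1]$,
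\begin{equation}\label{eq:left}
m(s)\bS-\sigma^2\mathbf I_d\succeq\frac{s_0}2\,\bS .
\end{equation}
The vector $\bm W_s^0$ has the law of $\bm W_s^\sigma$ plus an independent $N(\bm0,\sigma^2\mathbf I_d)$ vector. Let $\Psi_u(\bm x)$ be the $u$-quantile of $T(\bm x+\bm\zeta_\sigma)$. By \eqref{eq:tv} and the quantile transformation,
\begin{equation}\label{eq:mix}
\sup_t\Bigl|\Prob\{T(\bm W_s^0)>t\}-\int_0^1\Prob\{\Psi_u(\bm W_s^\sigma)>t\}\,du\Bigr|\le e^{-10L}.
\end{equation}

By Lemma~\ref{lem:smooth}, every $\Psi_u$ is $\Lambda$-regular with $\Lambda=130\sqrt L/\sigma$. We have $1\le\Lambda\le C\sqrt L/\delta^2\le n^2$. The number $\tau$ in Lemma~\ref{lem:ibp} satisfies $\tau^2\le\sigma^2\le s_0/2$. By \eqref{eq:left}, $\bm Z_s^\sigma$ is therefore the sum of an $N(\bm0,\tau^2\bS)$ vector and an independent Gaussian vector. Condition on the latter, and apply Lemma~\ref{lem:ibp} with $\kappa=\delta_s$ and $\epsilon=\delta$. This verifies \eqref{eq:speed} for $\Psi_u$, with
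\[
v(s)=C\Bigl(\frac{\delta_sL^3}{\sigma_*\sqrt{s_0}}+\frac{\delta_s^2L}\delta\Bigr).
\]
Since $\int_{s_0}^{s_1}\delta_s\,ds\le C\delta\sqrt{s_0}$ and $\int_{s_0}^{s_1}\delta_s^2\,ds\le C\delta^2L$, we obtain $\int_{s_0}^{s_1}v\le C\delta L^3/\sigma_*$.

Lemma~\ref{lem:barrier} now shows that $\Psi_u(\bm W^\sigma_{s_0})$ and $\Psi_u(\bm W^\sigma_{s_1})$ are $(C\delta L^3/\sigma_*,Ce^{-5L})$-close, uniformly in $u$. By \eqref{eq:mix}, so are $T(\bm W^0_{s_0})$ and $T(\bm W^0_{s_1})$. Add these comparisons over the intervals, and use Lemma~\ref{lem:interp}(iii) at the two ends.
\end{proof}

\subsection{Quantiles, coverage and the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be as in Proposition~\ref{prop:array}. That proposition and Lemma~\ref{lem:reduce} show that $T(\bm S_n)$ and $T(\bm Z)$ are $(\eta,\varepsilon)$-close, with $\eta=Cr_n$ and $\varepsilon=Cn^{-4}$. On $\mathcal E_n$, the same holds for $T(\bm S_n^*)$ under $\Prob^*$. Neither the constants nor $\mathcal E_n$ depend on $k$ or $\bm a$.

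Let $c_p$ and $c_p^G$ be the quantiles of the two variables being compared. Closeness implies
\[
c^G_{p-\varepsilon}-\eta\le c_p\le c^G_{p+\varepsilon}+\eta .
\]
The map $\bm z\mapsto T(\bS^{1/2}\bm z)$ is $1$-Lipschitz in the Euclidean norm. By Gaussian isoperimetry, for $1/n\le p\le1-1/n$,
\[
c^G_{p+\varepsilon}-c^G_{p-\varepsilon}\le\Phi^{-1}(p+\varepsilon)-\Phi^{-1}(p-\varepsilon)\le Cn\varepsilon\le Cr_n .
\]
The two displays prove the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kolm}]
Let $\Omega(\eta)=\sup_t\Prob(|T_{\bm Z,[k]}-t|\le\eta)$. By the closeness just established, the first two errors are at most $\Omega(Cr_n)+Cn^{-4}$. On $\mathcal E_n$, the critical value $\hat c_{1-\alpha,k}$ lies between the deterministic numbers $c^G_{1-\alpha,k}\pm Cr_n$. As $G_k$ is continuous, the coverage error is at most $2\Omega(Cr_n)+C/n$.

Write $\bm Z$ as the sum of an $N(\bm0,\sigma_*^2\mathbf I_d)$ vector and an independent remainder, and condition on the remainder. Then \eqref{eq:tv} and Lemma~\ref{lem:smooth}(ii) give
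\[
\Omega(\eta)\le C\eta\sqrt{k_*L}/\sigma_*+e^{-10L}.
\]
This proves the three bounds. If $\bS\succeq\bm v\bm v^\top$, write instead $\bm Z=G_0\bm v+\bm Z'$, where $G_0\sim N(0,1)$ is independent of $\bm Z'$. Given $\bm Z'$, the statistic increases in $G_0$ with slope at least $v_*$. Hence $\Omega(\eta)\le\eta/v_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Here $\bS=\mathbf I_d$, so $U=\Phi(T_{\bm Z,[k]})$ has the $\operatorname{Beta}(d+1-k,k)$ law. Thus $\log\{U/(1-U)\}$ is the difference of the logarithms of two independent gamma variables, and its variance is
\[
\sum_{i\ge k}i^{-2}+\sum_{i\ge d+1-k}i^{-2}\le\frac4{k_*}.
\]
The derivative of $\log\{\Phi/(1-\Phi)\}$ is $\phi/\{\Phi(1-\Phi)\}\ge\sqrt{2/\pi}$. Hence $\Var(T_{\bm Z,[k]})\le2\pi/k_*$. By Chebyshev's inequality, $T_{\bm Z,[k]}$ lies with probability at least $1/2$ in some interval of length $l=4\sqrt{\pi/k_*}$.

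The variable $T_{n,[k]}$ takes its values in a lattice of spacing $2/\sqrt n$. The interval meets at most $2+l\sqrt n/2$ of the open gaps of this lattice. One gap therefore has probability at least $1/(4+l\sqrt n)$ for $T_{\bm Z,[k]}$, and probability zero for $T_{n,[k]}$. The Kolmogorov distance is at least half of this number.
\end{proof}

\section{Proof for the singular-covariance alternative}\label{app:B}

We use Strassen's theorem in the following form \citep[Theorem~11.6.2]{Dudley2002}. Let $\bm U$ and $\bm V$ be random vectors, and measure distances in the maximum norm. Suppose that $\Prob(\bm U\in\mathcal F)\le\Prob\{\operatorname{dist}(\bm V,\mathcal F)\le\eta\}+\varepsilon$ for every closed set $\mathcal F$. Then some coupling has $\Prob(\|\bm U-\bm V\|_\infty>\eta)\le\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Keep the conventions of Appendix~\ref{app:A}, and write $\bm x^\downarrow=(x_{[1]},\dots,x_{[d]})$. Set
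\[
R=6\sqrt L,\qquad\gamma=\delta^{1/3}\sqrt L=C_0^{1/3}(L^{11}/n)^{1/6}.
\]
Then $\gamma\le\sqrt L$ and $\Prob(\|\bm Z\|_\infty>R)\le e^{-10L}$. Let $\mathcal N$ be the set of nonincreasing vectors with entries in $\gamma\mathbb Z\cap[-2R,2R]$. Such a vector is determined by the multiplicities of its values, so
\[
\log|\mathcal N|\le H:=CL^{3/2}/\gamma .
\]
If $\|\bm x\|_\infty\le R$, then $\bm x^\downarrow$ lies within distance $\gamma$ of $\mathcal N$. For a nonempty set $\mathcal B\subset\mathcal N$, consider
\[
D(\bm x)=\min_{\bm y\in\mathcal B}\max_k|x_{[k]}-y_k| .
\]

We first smooth $D$. Let $\Psi_k(\bm x)$ be the median of $(\bm x+\bm\zeta_\sigma)_{[k]}$, with $\sigma=\gamma/R$. By \eqref{eq:tv}, $\Prob(\|\bm\zeta_\sigma\|_\infty>\gamma)<1/2$, and so $|\Psi_k(\bm x)-x_{[k]}|\le\gamma$. Lemma~\ref{lem:smooth} gives $\|\nabla\Psi_k\|_1\le1$ and $\|\nabla^2\Psi_k\|_1\le CL/\gamma$.

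Suppose that functions $f_1,\dots,f_m$ have gradients and Hessians with $\ell_1$ norms at most $1$ and $\Lambda$. Their smooth maximum $\vartheta\log\sum_ie^{f_i/\vartheta}$ is within $\vartheta\log m$ of $\max_if_i$. By direct differentiation, its gradient and Hessian have $\ell_1$ norms at most $1$ and $\Lambda+2/\vartheta$. The same holds for the smooth minimum. For each $\bm y\in\mathcal B$, take the smooth maximum of the $2d$ functions $\pm(\Psi_k-y_k)$ with $\vartheta=\gamma/L$. Then take the smooth minimum over $\bm y$ with $\vartheta=\gamma/H$. The resulting function $\Psi$ satisfies
\[
|\Psi-D|\le3\gamma,\qquad\|\nabla\Psi\|_1\le1,\qquad\|\nabla^2\Psi\|_1\le CL^{3/2}/\gamma^2\le n^2 .
\]

Apply Lemma~\ref{lem:barrier} to $\bm W_s^0$ on $[\delta^2,1-\delta^2]$, with $\epsilon=\gamma/L\ge n^{-1/2}$. By \eqref{eq:crude}, condition \eqref{eq:speed} holds with $v(s)=C\delta_sL^{3/2}/\gamma^2$, and
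\[
\int v(s)\,ds\le C\delta L^{3/2}/\gamma^2=C\gamma .
\]
Together with Lemmas~\ref{lem:reduce} and~\ref{lem:interp}(iii), this shows that $D(\bm S_n)$ and $D(\bm Z)$ are $(C\gamma,Ce^{-5L})$-close, uniformly in $\mathcal B$.

Given a closed set $\mathcal F$, let $\mathcal B=\{\bm y\in\mathcal N:\operatorname{dist}(\bm y,\mathcal F)\le\gamma\}$. If $\mathcal B$ is empty, then $\Prob(\bm Z^\downarrow\in\mathcal F)\le e^{-10L}$. Otherwise,
\begin{align*}
\Prob(\bm Z^\downarrow\in\mathcal F)&\le\Prob\{D(\bm Z)\le\gamma\}+e^{-10L}\\
&\le\Prob\{D(\bm S_n)\le C\gamma\}+Ce^{-5L}\\
&\le\Prob\{\operatorname{dist}(\bm S_n^\downarrow,\mathcal F)\le(C+1)\gamma\}+1/n .
\end{align*}
Strassen's theorem now couples $\bm Z^\downarrow$ and $\bm S_n^\downarrow$. Drawing $\bm Z$ and $\bm S_n$ from their conditional laws given the ordered vectors completes the coupling. On $\mathcal E_n$, Lemma~\ref{lem:reduce} allows the same argument for $\bm S_n^*$ under $\Prob^*$.
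\end{proof}

\end{document}
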